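\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\xml}{\widehat{x}_{\mathrm{ML}}}

\title{A short proof of the recovery thresholds for\\ hidden nearest neighbor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2k$-nearest neighbor (NN) graph is hidden in a complete graph on $n$ vertices, whose edges carry independent weights with law $P_n$ on the hidden graph and $Q_n$ elsewhere. Ding, Wu, Xu and Yang showed that for $2\le k\le n^{o(1)}$ the threshold for exact recovery is $2\alpha_n=\log n$, where $\alpha_n$ is the R\'enyi divergence of order $\frac12$. Most of their proof is spent counting the $2k$-NN graphs at a given distance from the hidden one. We give a one-page proof of this count, by cutting the two underlying Hamiltonian cycles into common segments and observing that every long segment accounts for two missing edges. We also give a short proof of their threshold $kD(P_n\|Q_n)=\log n$ for almost exact recovery, which applies to all $k=n^{o(1)}$.
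\end{abstract}

\section{Introduction}

Many networks can be pictured as a ring of local ties obscured by random long-range ones. This picture underlies the small-world model of Watts and Strogatz~\cite{WS}. It also arises in genome scaffolding, where DNA fragments must be ordered using noisy pairwise counts that tend to be larger for nearby fragments~\cite{BDTWX}. Ding, Wu, Xu and Yang~\cite{DWXY} proposed the following model for such problems and determined when the ring can be recovered. Our purpose is to give a short, self-contained proof of their result.

\begin{definition}[Hidden $2k$-NN graph]
The \emph{$2k$-NN graph} of a Hamiltonian cycle $H$ on $[n]$ joins all pairs of vertices at distance at most $k$ on $H$. Let $\calX$ be the set of these graphs, viewed as edge sets. For an unknown $x^*\in\calX$, one observes independent weights $w_e$, $e\in\binom{[n]}{2}$, with $w_e\sim P_n$ if $e\in x^*$ and $w_e\sim Q_n$ otherwise.
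\end{definition}

\begin{definition}[Exact and almost exact recovery]
Let $d(x,y)$ be the size of the symmetric difference of two edge sets. An estimator $\widehat x=\widehat x(w)$ achieves \emph{exact recovery} if $\sup_{x^*}\prob{\widehat x\ne x^*}\to0$, and \emph{almost exact recovery} if $\sup_{x^*}\E\, d(\widehat x,x^*)=o(kn)$, as $n\to\infty$.
\end{definition}

The two thresholds are expressed through the divergences
\[
\alpha_n=-2\log\int\sqrt{dP_n\,dQ_n},
\qquad
D_n=D(P_n\|Q_n)=\int\log\frac{dP_n}{dQ_n}\,dP_n .
\]
We prove both directions of the two main theorems of~\cite{DWXY}:
\begin{itemize}
\item Exact recovery (Theorem~\ref{thm:exact}): for $2\le k\le n^{o(1)}$ the threshold is $2\alpha_n=\log n$.
\item Almost exact recovery (Theorem~\ref{thm:almost}): for $1\le k\le n^{o(1)}$ the threshold is $kD_n=\log n$, under a regularity assumption. In~\cite{DWXY} this was established for $k=o(\log n/\log\log n)$.
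\end{itemize}

The difficulty lies in one estimate: at most $(k^{O(1)}n)^{\Delta/2}$ members of $\calX$ miss exactly $\Delta$ edges of $x^*$. The proof in~\cite[Lemmas 2--4]{DWXY} has three stages. A case analysis shows that the missing edges come in clusters. The clusters are then enumerated through their spanning trees, using Otter's bound on unlabeled trees. Finally the cycle is rebuilt vertex by vertex from the missing edges, by a procedure with a separate initialization and four cases.

Our proof never enumerates the missing edges. We cut the candidate cycle into the segments that it shares with the true cycle, and record where the segments are and how they are joined. Three short observations (Lemma~\ref{lem:segments}) bound the cost of this description. The new one is that the two ends of a long segment produce two missing edges that can be written down explicitly and that belong to no other segment.

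Several ingredients come from~\cite{DWXY}: the reduction to counting, the use of adjacent swaps in the converse, the recovery of cycle distances from common neighbors, and the idea of charging several spurious edges to a vertex with no true neighbor among its predecessors. The cancellation in~\eqref{eq:cancel} also has a counterpart there. Cutting a permutation into common segments is a standard device in the study of genome rearrangements~\cite{KS}.

In related work, Bagaria et al.~\cite{BDTWX} showed that for $k=1$ the exact recovery threshold is $\alpha_n=\log n$, and Cai, Liang and Rakhlin~\cite{CLR} studied Bernoulli weights. Hou and Liu~\cite{HL} extended the almost exact recovery theorem to general families of sparse graphs. For $2k$-NN graphs their sparsity condition requires $k=o(\log n)$, and they do not treat exact recovery. Huleihel~\cite{Hul} studied exact recovery of general planted subgraphs in dense random graphs, with thresholds stated up to a constant factor. We know of no earlier proof of the sharp exact recovery threshold for $k\ge2$ other than that of~\cite{DWXY}.

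\section{Exact recovery}\label{sec:exact}

As in~\cite{DWXY}, we take $P_n\ll Q_n$ throughout. Put $L_e=\log\frac{dP_n}{dQ_n}(w_e)$, and $L(F)=\sum_{e\in F}L_e$ for an edge set $F$. The likelihood of $x$ is proportional to $e^{L(x)}$, so the maximum likelihood estimator (MLE) $\xml$ maximizes $L(x)$ over $\calX$, with ties broken arbitrarily. Let $X$ and $Y$ be independent, with the laws of $\log\frac{dP_n}{dQ_n}$ under $P_n$ and $Q_n$ respectively. Then
\begin{equation}\label{eq:moments}
\E e^{-X/2}=\E e^{Y/2}=e^{-\alpha_n/2},\qquad \E e^{Y}=1 .
\end{equation}
The converse in~\cite{DWXY} is stated under the following condition from~\cite{BDTWX}.

\begin{assumption}\label{ass:tail}
$\sup_{\tau\in\mathbb R}\big(\log\prob{Y\ge\tau}+\log\prob{X\le\tau}\big)\ge-(1+o(1))\alpha_n+o(\log n)$.
\end{assumption}

\begin{theorem}[Exact recovery]\label{thm:exact}
Let $k\ge2$.
\begin{itemize}
\item The MLE achieves exact recovery whenever
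\begin{equation}\label{eq:suff}
\alpha_n-\tfrac12(\log n+16\log k)\to\infty .
\end{equation}
This includes the case $k=n^{o(1)}$ and $\liminf 2\alpha_n/\log n>1$.
\item If $k<n/12$, Assumption~\ref{ass:tail} holds, and some estimator achieves exact recovery, then $\liminf 2\alpha_n/\log n\ge1$.
\end{itemize}
\end{theorem}

This is~\cite[Theorem 1]{DWXY}, with $16$ in place of $17$ in~\eqref{eq:suff}. We show in Section~\ref{sec:discussion} that Assumption~\ref{ass:tail} can be dropped.

\subsection{Correctness of the MLE for exact recovery}

Relabel the vertices so that $x^*$ is the $2k$-NN graph of the cycle $H^*=(1,2,\dots,n)$, and read labels modulo $n$. Neighbors in $x^*$ are called \emph{true neighbors}. Given $x\in\calX$, call the edges of $x^*\setminus x$ \emph{red} and those of $x\setminus x^*$ \emph{blue}. The two graphs are regular of the same degree, so each vertex meets equally many red and blue edges. Let $\calX_\Delta$ be the set of $x\in\calX$ with $\Delta$ red edges, and hence $\Delta$ blue edges. The next lemma is proved in Section~\ref{sec:count}.

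\begin{lemma}\label{lem:count}
For $k\ge2$ and $\Delta\ge1$, we have $|\calX_\Delta|\le(10k)^{8\Delta}(2n)^{\Delta/2}$.
\end{lemma}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:exact}]
For $x\in\calX_\Delta$, the difference $L(x)-L(x^*)$ is a sum of $\Delta$ copies of $Y$ and $\Delta$ copies of $-X$, all independent. By Markov's inequality and~\eqref{eq:moments},
\[
\prob{L(x)\ge L(x^*)}\le\E e^{(L(x)-L(x^*))/2}=e^{-\alpha_n\Delta}.
\]
The union bound and Lemma~\ref{lem:count} give
\[
\prob{\xml\ne x^*}\le\sum_{\Delta\ge1}\Big((10k)^8\sqrt{2n}\,e^{-\alpha_n}\Big)^{\Delta},
\]
which tends to zero under~\eqref{eq:suff}.
\end{proof}

\subsection{Lower bound for exact recovery}\label{sec:lower}

Suppose that $\widehat x$ achieves exact recovery, and draw $x^*$ uniformly from $\calX$. Let $A$ be the event that $L(x)\ge L(x^*)$ for some $x\ne x^*$ in $\calX$. A graph whose likelihood is matched or exceeded by another has posterior probability at most $\frac12$. Conditioning on $w$ therefore gives $\prob{A,\ \widehat x=x^*}\le\prob{\widehat x\ne x^*}$, so $\mathbb P(A)\to0$. By symmetry, $\mathbb P(A)$ is unchanged if we fix $x^*$ as above.

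Swapping $i$ and $i+1$ on $H^*$ produces a graph $x^{(i)}$ with
\[
\text{red edges }\{i-k,i\},\ \{i+1,i+k+1\},
\qquad
\text{blue edges }\{i-k,i+1\},\ \{i,i+k+1\}.
\]
Since $n>2(k+1)$, an edge lies in at most two of these $n$ quadruples. Each quadruple thus meets at most four others, and we can greedily select at least $n/5$ disjoint ones. The corresponding events $\{L(x^{(i)})\ge L(x^*)\}$ are independent, and each has probability at least $\beta_n^2$, where $\beta_n=\prob{Y\ge X}$. Hence $\mathbb P(A)\ge1-\exp(-n\beta_n^2/5)$, which forces
\begin{equation}\label{eq:beta}
n\beta_n^2\to0 .
\end{equation}
Finally, $\beta_n\ge\prob{Y\ge\tau}\prob{X\le\tau}$ for every $\tau$. Assumption~\ref{ass:tail} and~\eqref{eq:beta} now yield $\liminf2\alpha_n/\log n\ge1$. \qed

\subsection{Counting by common segments}\label{sec:count}

A graph in $\calX_\Delta$ is determined by its $2\Delta$ colored edges, so $|\calX_\Delta|\le n^{4\Delta}$. This proves Lemma~\ref{lem:count} when $n<5k$. From now on let $n\ge5k$, so that $n\ge4k+2$.

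Fix $x\in\calX_\Delta$ with $\Delta\ge1$, and let $H\ne H^*$ be a Hamiltonian cycle whose $2k$-NN graph is $x$. Deleting the $m$ edges of $H^*\setminus H$ breaks $H^*$ into $m$ paths, possibly single vertices, which we call \emph{segments}. The cycle $H$ consists of the same segments, reordered and possibly reversed. List its vertices in order as $v_1,\dots,v_n$, one whole segment after another. We call
\begin{itemize}
\item a segment \emph{long} if it has at least $2k$ vertices;
\item a vertex $v_i$ a \emph{jump} if $i\le2$, or if neither $v_{i-1}$ nor $v_{i-2}$ is a true neighbor of $v_i$.
\end{itemize}

\begin{lemma}\label{lem:segments}
There are {\rm(a)} at most $4\Delta$ segments, {\rm(b)} at most $\Delta/2$ long segments, and {\rm(c)} at most $\Delta/2+2$ jumps.
\end{lemma}

\begin{proof}
(a) Closed neighborhoods in $x$ are arcs of $2k+1$ vertices of $H$. Since $n\ge4k+2$, two vertices are consecutive on $H$ exactly when their closed neighborhoods share $2k$ vertices. The same holds for $x^*$ and $H^*$. A vertex on no red edge has the same neighborhood in $x$ and $x^*$, so an edge of $H^*$ joining two such vertices belongs to $H$. Thus every edge of $H^*\setminus H$ contains one of the at most $2\Delta$ endpoints of red edges. Each of these lies on two edges of $H^*$, so $m\le4\Delta$.

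(b) Let $a,a+1,\dots,b$ be a long segment. The neighbors of $b-k+1$ in $x$ are the other vertices among $b-2k+1,\dots,b$, together with the vertex by which $H$ continues beyond $b$. That vertex is not $b+1$, because the segment ends at $b$. Arguing symmetrically at $a$, we find that
\[
\{b-k+1,\ b+1\}\quad\text{and}\quad\{a+k-1,\ a-1\}
\]
are red. As $k\ge2$, the vertices $b-k+1$ and $a+k-1$ are two distinct interior vertices of the segment, whereas $b+1$ and $a-1$ are ends of segments. So each red edge obtained in this way has exactly one interior endpoint, and these endpoints are all different. The long segments therefore give two red edges each, without repetition.

(c) If $v_i$ is a jump with $i\ge3$, then $\{v_{i-1},v_i\}$ and $\{v_{i-2},v_i\}$ are blue. Different values of $i$ give different edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $m\le\min\{4\Delta,n\}$. We count the cycles $H$ with $m$ segments in two steps.

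\medskip\noindent
{\bf Step 1: the segments.} Let $1\le b_1<\dots<b_m\le n$ be their last vertices along $H^*$, and put $b_0=0$. Record the $m$ numbers $\min\{b_j-b_{j-1},2k\}$ and the set $T=\{b_j:b_j-b_{j-1}\ge2k\}$. These determine $b_1,\dots,b_m$ in turn: when the $j$th number is $2k$, $b_j$ is the next element of $T$. Every element of $T$ ends a long segment, so $|T|\le\Delta/2$ by (b). Since $m\le n$, the number of possibilities is at most
\[
(2k)^m\sum_{t\le\Delta/2}\binom nt
\le(2k)^m\Big(\frac nm\Big)^{\Delta/2}\sum_{t=0}^n\binom nt\Big(\frac mn\Big)^t
\le(2ek)^m\Big(\frac nm\Big)^{\Delta/2}.
\]

\noindent
{\bf Step 2: their arrangement.} Given the segments, the list $v_1,\dots,v_n$ is determined by the vertex $v_i$ at which it enters each successive segment. If this vertex is not a jump, it is a true neighbor of $v_{i-1}$ or $v_{i-2}$, which are already known, and we specify it by one of $4k$ symbols. If it is a jump, we write an extra symbol and name it among the at most $2m$ ends of segments. By (c), the number of possibilities is at most
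\[
(4k+1)^m(2m)^{\Delta/2+2}.
\]

When the two bounds are multiplied, the factors $m^{\pm\Delta/2}$ cancel. Using $2ek(4k+1)\le(5k)^2$ and summing over $m\le4\Delta$, as (a) permits, we get
\begin{equation}\label{eq:cancel}
|\calX_\Delta|\le\sum_{m=1}^{4\Delta}4m^2(5k)^{2m}(2n)^{\Delta/2}
\le256\Delta^3(5k)^{8\Delta}(2n)^{\Delta/2}.
\end{equation}
The lemma follows because $256\Delta^3\le2^{8\Delta}$.
\end{proof}

\begin{remark}
Part (b) is tight for the swaps of Section~\ref{sec:lower}, which have one long segment and two red edges. It also shows why the case $k=1$ is different. There the two red edges in (b) are just the deleted edges $\{b,b+1\}$ and $\{a-1,a\}$, and each is shared with a neighboring segment.
\end{remark}

\section{Almost exact recovery}\label{sec:almost}

Let $E_P(\tau)=\sup_{\lambda\in\mathbb R}\{\lambda\tau-\log\E e^{\lambda X}\}$. For $\tau\le\E X=D_n$, the Chernoff bound states that a sum of $\Delta$ independent copies of $X$ is at most $\Delta\tau$ with probability at most $e^{-\Delta E_P(\tau)}$. We use the same regularity condition as~\cite{DWXY}, in which $D_n$ is understood to be finite.

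\begin{assumption}\label{ass:quad}
There is a constant $c>0$ such that $E_P((1-\eta)D_n)\ge c\eta^2D_n$ for all $\eta\in[0,1]$.
\end{assumption}

\begin{theorem}[Almost exact recovery]\label{thm:almost}
Let $1\le k\le n^{o(1)}$. If Assumption~\ref{ass:quad} holds and $\liminf kD_n/\log n>1$, then the MLE achieves almost exact recovery. Conversely, if some estimator achieves almost exact recovery, then $\liminf kD_n/\log n\ge1$.
\end{theorem}

This contains~\cite[Theorem 2]{DWXY}, which assumes $k\log k=o(\log n)$ in the first part and $k=O(\log n)$ in the second. As in~\cite{HWX,DWXY}, we bound the red and blue contributions separately. Factors of size $k^{O(n)}=n^{o(n)}$ are harmless here, so the following crude counts replace all of Section~\ref{sec:count}. The first is similar to the vertex-by-vertex count in~\cite{KNP}.

\begin{lemma}\label{lem:crude}
Let $1\le k<n/2$.
\begin{itemize}
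\item[\rm(a)] For real $\Delta\ge0$, at most $(2k^2+1)^n\,n^{k+\Delta/k}$ orderings $v_1,\dots,v_n$ of $[n]$ give a $2k$-NN graph with at most $\Delta$ blue edges.
\item[\rm(b)] As $x$ ranges over $\calX$, the red set $x^*\setminus x$ takes at most $(2k)^{8n}$ values.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $i>k$ and $v_i$ is a true neighbor of one of $v_{i-k},\dots,v_{i-1}$, specify it by one of $2k^2$ symbols. Otherwise write an extra symbol and name $v_i$ in $[n]$. In the latter case either $i\le k$, or $k$ blue edges join $v_i$ to earlier vertices. So this case occurs at most $k+\Delta/k$ times.

(b) Every edge of $x^*$ lies inside one of the windows $W=\{jk+1,\dots,jk+2k\}$, where $0\le j<\lceil n/k\rceil\le 2n/k$. Hence the induced graphs $x[W]$ determine the red set. In turn, $x[W]$ is determined by the order of $W$ along the cycle of $x$, together with the number of members of $W$ among the $k$ successors of each $u\in W$. This leaves at most $(2k)!\,(k+1)^{2k}\le(2k)^{4k}$ possibilities per window.
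\end{proof}

\subsection{Correctness of the MLE for almost exact recovery}

Choose a constant $\eta\in(0,1)$ such that $\tau=(1-\eta)D_n$ satisfies $k\tau\ge(1+\eta)\log n$ for large $n$. Fix $\epsilon>0$ and let $\Delta\ge\epsilon kn$. If $\xml=x\in\calX_\Delta$, then $L(x\setminus x^*)\ge L(x^*\setminus x)$, and so
\[
L(x^*\setminus x)\le\Delta\tau\qquad\text{or}\qquad L(x\setminus x^*)\ge\Delta\tau .
\]
For a fixed red set, the first event has probability at most $e^{-c\eta^2D_n\Delta}$ by Assumption~\ref{ass:quad}. For a fixed $x$, the second has probability at most $e^{-\Delta\tau}$, since $\E e^Y=1$. Take a union bound over red sets for the first event and over $x\in\calX_\Delta$ for the second. By Lemma~\ref{lem:crude},
\[
\prob{\xml\in\calX_\Delta}
\le n^{o(n)}\Big(e^{-c\eta^2D_n\Delta}+n^{\Delta/k}e^{-\Delta\tau}\Big)
\le n^{o(n)}\Big(n^{-c\eta^2\epsilon n}+n^{-\eta\epsilon n}\Big),
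\]
uniformly in $\Delta$. Summing over $\epsilon kn\le\Delta\le kn$ shows that $\prob{d(\xml,x^*)\ge2\epsilon kn}\to0$. Since $d(\xml,x^*)\le2kn$ and $\epsilon$ is arbitrary, $\E\,d(\xml,x^*)=o(kn)$. \qed

\subsection{Lower bound for almost exact recovery}

We use the distance-based form of Fano's argument~\cite{DW}, as do Hou and Liu~\cite{HL}. Under $\mathbb P$, generate $x^*$ from a uniformly random ordering of $[n]$ and draw $w$ from the model. Under $\mathbb Q$, draw the ordering in the same way, but let the weights be i.i.d.\ $Q_n$ and independent of it. Then $D(\mathbb P\|\mathbb Q)=knD_n$.

Suppose that $\widehat x$ achieves almost exact recovery. Fix $\epsilon>0$ and let $B=\{d(\widehat x,x^*)\le\epsilon kn\}$, so that $\mathbb P(B)\to1$. Any two members of $\calX$ within distance $\epsilon kn$ of a given edge set are within distance $2\epsilon kn$ of each other. Applying Lemma~\ref{lem:crude}(a) with one of them in the role of $x^*$ gives
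\[
\mathbb Q(B)\le n^{\epsilon n+o(n)}/n!=n^{-(1-\epsilon-o(1))n}.
\]
By the data processing inequality applied to the indicator of $B$,
\[
knD_n\ge\mathbb P(B)\log\frac1{\mathbb Q(B)}-\log2\ge(1-\epsilon-o(1))\,n\log n .
\]
Letting $\epsilon\to0$ completes the proof. \qed

\section{Discussion on the assumptions}\label{sec:discussion}

The proofs of Theorems~\ref{thm:exact} and~\ref{thm:almost} are now complete. We add that Assumption~\ref{ass:tail} served only to bound $\beta_n=\prob{Y\ge X}$ from below, and that an adequate bound always holds. The proof uses the classical exponential tilting method, as in~\cite{SGB}.

\begin{lemma}\label{lem:tilt}
For all $P_n\ll Q_n$, we have $\beta_n\ge\dfrac{e^{-\alpha_n}}{14(2\alpha_n+9)}$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be independent real random variables with law $e^{(\alpha_n+u)/2}\,\prob{Y\in du}$, which is a probability measure by~\eqref{eq:moments}. Since $\prob{X\in du}=e^u\,\prob{Y\in du}$,
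\[
\beta_n=e^{-\alpha_n}\,\E\big[e^{(U-V)/2}\mathbf 1\{V\ge U\}\big]
\ge\frac{e^{-\alpha_n}}{2\sqrt e}\,\prob{|U-V|\le1}.
\]
Also $\E e^{\pm U/2}\le e^{\alpha_n/2}$, so $\prob{|U|>\alpha_n+4}\le2e^{-2}<\frac12$. Partition $[-\alpha_n-4,\alpha_n+4]$ into $N\le2\alpha_n+9$ intervals of length at most one. By the Cauchy--Schwarz inequality, $U$ and $V$ fall in the same interval with probability at least $1/(4N)$. It remains to note that $8\sqrt e<14$.
\end{proof}

Together with~\eqref{eq:beta}, this shows that exact recovery requires $2\alpha_n+2\log(2\alpha_n+9)-\log n\to\infty$. The second part of Theorem~\ref{thm:exact} therefore holds without Assumption~\ref{ass:tail}.

We have not optimized the power of $k$ in Lemma~\ref{lem:count}, and the two parts of Theorem~\ref{thm:exact} do not match when $k$ is polynomial in $n$. The questions about efficient algorithms discussed in~\cite[Section 4]{DWXY} are outside the scope of this paper.

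\end{document}
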